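\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,esint,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dd}{\mathsf d}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{A Sharp One-Scale Regularity Theorem for the Parabolic Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engelstein proved that a Reifenberg flat, parabolic uniformly rectifiable domain whose Poisson kernel $h$ has logarithm in VMO satisfies a vanishing Carleson condition. We prove that in a parabolic NTA domain flatness at a single scale is enough. Uniform rectifiability is not assumed, Ahlfors regularity is replaced by a qualitative integrability condition, and the Carleson norm is bounded by the square of the BMO norm of $\log h$. The bound is optimal. Indeed, for every parabolic NTA domain with Ahlfors regular boundary, the Carleson norm is comparable to the logarithm of the $A_\infty$ constant of $h$ plus the square of the flatness at infinity, with no additive constant. The main tool is an exact Rellich-type identity for the Green function.
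\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to put Engelstein's free boundary theorem for the parabolic Poisson kernel \cite{E17} in a sharp and local form. That theorem is the caloric counterpart of a result of Kenig and Toro \cite{KT03}, and it completed work of Hofmann, Lewis and Nystr\"om \cite{HLN04}. It assumes flatness at every point and scale, and its conclusion is qualitative. We assume flatness at one scale, and we determine the size of the geometric Carleson norm in terms of the Poisson kernel, up to multiplicative constants.

We start with the definitions. Let $n\ge2$. For $Z=(X,t)\in\R^{n}\times\R$ put $\|Z\|=\max\{|X|,|t|^{1/2}\}$, and let $C_r(Z)$ be the open ball of this metric, a parabolic cylinder. The operators $\nabla$, $D^2$, $\Delta$ and $\dv$ act in $X$. A \emph{plane} is always a hyperplane which contains the time direction. For an open set $\Omega$ write $\dd(Z)=\dist(Z,\pO)$, and for $Q\in\pO$ write $\Delta_r(Q)=C_r(Q)\cap\pO$. We call $\Delta_s(P)$ a \emph{sub-ball} of $\Delta_r(Q)$ if $\|P-Q\|+s\le r$.

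\begin{defin}\label{nta}
An open set $\Omega\subset\R^{n+1}$ with nonempty boundary is a {\bf parabolic NTA domain} if the following hold.
\begin{enumerate}[(i)]
\item There is $L\ge2$ such that, for $Q\in\pO$ and $r>0$, each of $C_r(Q)\cap\Omega$ and $C_r(Q)\setminus\overline\Omega$ contains a cylinder of radius $r/L$ whose center has the same time coordinate as $Q$.
\item For each $\Lambda\ge1$ there is $N$ with this property. If $Z_i=(X_i,t_i)\in\Omega$, $\dd(Z_i)\ge r$, $\|Z_1-Z_2\|\le\Lambda r$ and $t_2-t_1\ge r^2$, then $Z_1$ and $Z_2$ are joined in $\Omega$ by a Lipschitz path $(X(t),t)$ on which $|X'|\le N/r$ and $\dd\ge r/N$.
\end{enumerate}
A constant is {\bf structural} if it depends only on $n$, $L$ and the function $N(\Lambda)$.
\end{defin}

The region above a $\mathrm{Lip}(1,1/2)$ graph is NTA. So is a $\delta$-Reifenberg flat domain with $\delta$ small, and then $L$ and $N(\Lambda)$ depend only on the dimension (cf.\ \cite[Lemma 3.3]{HLN04}).

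Surface measure $\sigma$ is $\mathcal H^{n-1}$ on the time slices of $\pO$, integrated in $t$, and $\hat n$ is the measure theoretic inner normal of the slices. By (i) and projection, $\sigma(\Delta_r(Q))\ge cr^{n+1}$. The boundary is {\bf Ahlfors regular} if also $\sigma(\Delta_r(Q))\le Mr^{n+1}$ for all $Q$ and $r$.

\begin{defin}
With infima over the planes $V$ through $Q$, let
\[
\theta(Q,r)=\inf_V\sup_{P\in\Delta_r(Q)}\frac{\dist(P,V)}r,\qquad
\gamma(Q,r)=\inf_V\frac1{r^{n+3}}\int_{\Delta_r(Q)}\dist(P,V)^2\,d\sigma(P).
\]
Put $d\nu=\gamma(Q,r)\,d\sigma(Q)\,dr/r$ and $\|\nu\|_+=\sup_{Q,r}r^{-n-1}\nu(\Delta_r(Q)\times(0,r))$. An Ahlfors regular boundary is {\bf parabolic uniformly rectifiable} if $\|\nu\|_+<\infty$. It satisfies the {\bf vanishing Carleson condition} if the quantity under the supremum tends to $0$ with $r$, uniformly in $Q$.
\end{defin}

If $\theta(Q,r)<1/L$, then by (i) the slab containing $\Delta_r(Q)$ has $\Omega$ on one side and $\Omega^c$ on the other. For small $\delta$, therefore, an NTA domain is $\delta$-Reifenberg flat exactly when $\theta\le\delta$ at all points and scales.

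A {\bf Green function with pole at infinity} is a continuous function $u$ on $\R^{n+1}$ which vanishes off $\Omega$, is positive and adjoint caloric ($\Delta u+u_t=0$) in $\Omega$, and obeys a backward Harnack inequality: $\sup u\le C\inf u$ over $C_{\dd(Z)/2}(Z)$ for all $Z\in\Omega$. Such functions exist (Appendix \ref{app}), and we fix one. Its caloric measure $\omega$ is defined by $\int\varphi\,d\omega=\int u(\Delta\varphi-\varphi_t)\,dZ$. The {\bf Poisson kernel} $h$ is the density of the absolutely continuous part of $\omega$ with respect to $\sigma$. We use the same letters when the pole is a point $(X_0,t_0)\in\Omega$.

\begin{defin}
When $\sigma(\Delta_r(Q))<\infty$, let
\[
h_{Q,r}=\frac{\omega(\Delta_r(Q))}{\sigma(\Delta_r(Q))},\qquad
\E(Q,r)=\log h_{Q,r}-\fint_{\Delta_r(Q)}\log h\,d\sigma\in[0,\infty].
\]
Let $\K(Q,r)$ be the supremum of $\E$ over the sub-balls of $\Delta_r(Q)$. The {\bf $A_\infty$ constant} is given by $\log[h]_{A_\infty}=\sup_{Q,r}\E(Q,r)$.
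\end{defin}

When it is small, $\K$ is comparable to the square of the local BMO norm of $\log h$ (Lemma \ref{JN}). Unlike that norm, it behaves well before $\sigma$ is known to be doubling.

The result that we improve is the following.

\begin{thm*}[Main Theorem in \cite{E17}]
There is $\delta_n>0$ with this property. If $\Omega$ is $\delta$-Reifenberg flat with $\delta<\delta_n$, $\pO$ is Ahlfors regular and parabolic uniformly rectifiable, and $\log h\in\mathrm{VMO}$, then the vanishing Carleson condition holds.
\end{thm*}

Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN25} have since shown that uniform rectifiability follows from the other hypotheses. To state our theorem, let $\N(Q,r)$ be the supremum, over the sub-balls $\Delta_s(P)$ of $\Delta_r(Q)$, of
\[
\frac{\nu(\Delta_s(P)\times(0,s))}{s^{n+1}}+\theta(P,s)^2+\inf_{|e|=1}\fint_{\Delta_s(P)}|\hat n-e|^2\,d\sigma .
\]

\begin{thm}[Main Theorem]\label{main}
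Let $\Omega$ be a parabolic NTA domain and $0<\alpha<1$. There are $\eps,c,C>0$, depending only on $\alpha$ and the structural constants, such that the following holds. Suppose that $Q\in\pO$, $R>0$,
\[
\theta(Q,R)\le\eps,\qquad \K(Q,R)\le\eps,
\]
and
\begin{equation}\label{qual}
\Theta(P):=\sup_{0<s<R}\frac{\sigma(\Delta_s(P))}{s^{n+1}}\quad\text{belongs to } L^3(\Delta_R(Q),\sigma).
\end{equation}
Then $\sigma(\Delta_s(P))\le Cs^{n+1}$ for every sub-ball of $\Delta_{cR}(Q)$, and
\begin{equation}\label{mainest}
\N(Q,r)\le C\left[\Big(\frac rR\Big)^{2\alpha}+\int_r^R\Big(\frac rs\Big)^{2\alpha}\K(Q,s)\,\frac{ds}s\right],\qquad 0<r\le cR.
\end{equation}
The same is true for a finite pole if $Q$ lies in a compact subset of $\{t<t_0\}$ and $R$ is small, depending on that set and on the pole.
\end{thm}

Ahlfors regularity says that $\Theta$ is bounded, so it implies \eqref{qual}. No constant in the theorem depends on the norm of $\Theta$.

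The linear dependence on $\K$ in \eqref{mainest} cannot be improved, and it persists for large constants. Let $\theta_\infty=\liminf_{R\to\infty}\theta(Q,R)$, which does not depend on $Q$.

\begin{thm}\label{global}
Let $\Omega$ be a parabolic NTA domain with Ahlfors regular boundary. Then
\begin{equation}\label{equiv}
C^{-1}\|\nu\|_+\le\log[h]_{A_\infty}+\theta_\infty^2\le C\|\nu\|_+ ,
\end{equation}
where $C$ depends only on $M$ and the structural constants, and infinite values are allowed. The term $\theta_\infty^2$ may be omitted if $\theta_\infty$ is below a structural threshold.
\end{thm}

In particular, in the setting of Engelstein's theorem, $\|\nu\|_+\approx\|\log h\|_{\mathrm{BMO}}^2$ as soon as one side is small. The next two corollaries assume no flatness.

\begin{cor}\label{vmo}
Let $\Omega$ be as in Theorem \ref{global}. Suppose that $\omega=h\sigma$ and that $\log h$ is locally in $\mathrm{VMO}$. Let $\eps$ be the constant of Theorem \ref{main} for $\alpha=1/2$, and let
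\[
S=\{Q\in\pO:\ \liminf_{r\to0}\theta(Q,r)\ge\eps/4\}.
\]
Then $S$ is closed, and $\N(Q,r)\to0$ as $r\to0$, locally uniformly on $\pO\setminus S$. The parabolic Hausdorff dimension of $S$ is at most $n+1-c$, where $c>0$ depends only on $M$ and the structural constants. For a finite pole the same holds within $\{t<t_0\}$.
\end{cor}

If $\Omega$ is $\delta$-Reifenberg flat for a small dimensional $\delta$, then $S$ is empty. If moreover $\log h\in\mathrm{VMO}(\pO)$, then Theorem \ref{main} applies at every $Q$ with the same $R$, and we recover Engelstein's theorem.

\begin{cor}\label{two}
Suppose that $\Omega$ and $\R^{n+1}\setminus\overline\Omega$ are both parabolic NTA, with Ahlfors regular boundary and Poisson kernels $h^\pm$. Then $\|\nu\|_+\approx\log[h^+]_{A_\infty}+\log[h^-]_{A_\infty}$.
\end{cor}

We now compare these statements with earlier work. That uniform rectifiability gives $\omega\in A_\infty$ is due to Lewis and Murray \cite{LM95} for graphs, and to \cite{HLN04,NS17,BHHLN21} for more general domains. The converse is in \cite{BHMN23,BHMN25}, and a qualitative version for graphs is in \cite{BEFS26}. Thus it is known, in essence, that the two sides of \eqref{equiv} are finite together. For harmonic measure, Azzam \cite{Az19} proved a linear comparison between the logarithmic integral of the Poisson kernel, the $\beta$-number sum and a Hessian integral of the Green function. His estimates have an additive constant on each side, so they do not see the small constant regime, which is our main concern. Flatness has been removed in one space dimension \cite{E16} and for harmonic measure in two-sided NTA domains of $\R^3$ \cite{AMT17}. Corollary \ref{two} is a quantitative parabolic version of a two-phase theorem of Kenig and Toro \cite{KT06}, whose Liouville argument we reuse.

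The proof in \cite{E17} classifies flat blowups by the barrier method of \cite{AC81,AW09}. Ours is an energy argument. For a unit vector $e$ and a cutoff $\zeta$ we prove that
\begin{equation}\label{key}
\int\zeta|\hat n-e|^2d\sigma+\int_\Omega\zeta u\big(2|D^2u|^2+4u_t^2\big)=\int\zeta(h-1)^2(h+2)\,d\sigma+\int_\Omega\mathcal R,
\end{equation}
where $\mathcal R$ contains a derivative of $\zeta$ and is at least quadratic in $\nabla u-e$ and $uu_t$. The identity needs no flatness. It also does not need $u_t\in L^2$, a bound whose absence is pointed out in \cite{E17}.

Section \ref{prelim} contains preliminary estimates, and Section \ref{identity} proves \eqref{key}. In Section \ref{decay} we use \eqref{key} as the Caccioppoli inequality in an excess decay argument of De Giorgi's type, and prove Theorem \ref{main}. Section \ref{large} bounds the Carleson norm when $[h]_{A_\infty}$ is large. Section \ref{converse} proves the reverse estimate, and Section \ref{end} deduces Theorem \ref{global} and the corollaries.

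We close with the hypotheses and with what is left open. For $n\ge3$, the cylinder over the Alt--Caffarelli cone \cite{AC81} is NTA and Ahlfors regular, and has constant $h$. So neither the condition on $\theta(Q,R)$ in Theorem \ref{main} nor the term $\theta_\infty^2$ in \eqref{equiv} can be deleted. In this example $S$ has parabolic dimension $n-1$. We do not know whether $n-1$ is the optimal bound in Corollary \ref{vmo}. The Keldysh--Lavrentiev example discussed in \cite{E17} indicates that some condition like \eqref{qual} is needed, but we do not claim that the exponent $3$ is the best one. We do not treat $\alpha=1$.

\section{Preliminary Estimates}\label{prelim}

The constants in $\lesssim$ and $\approx$ are structural. They may also depend on $M$ when Ahlfors regularity is assumed. Integrals with no measure indicated are Lebesgue integrals. We omit the center of a cylinder or surface ball when it is the origin, and write $X=(x',x_n)$ and $C_r^+=C_r\cap\{x_n>0\}$.

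By Definition \ref{nta}(i), each time slice of $\pO$ is the measure theoretic boundary of the corresponding slice of $\Omega$. The theorems of Federer and De Giorgi then give
\begin{equation}\label{gauss}
\nabla 1_\Omega=\hat n\,\sigma\qquad\text{wherever $\sigma$ is locally finite.}
\end{equation}
The lower bound for $\sigma$ gives $\theta(Q,r/2)^{n+3}\lesssim\gamma(Q,r)$, with the same plane on both sides.

\subsection{The Green function}
Let $A(Q,r)$ be the center of a cylinder of radius $4r$ in $\Omega\cap C_{4Lr}(Q)$, at the same time as $Q$. Put $U(Q,r)=u(A(Q,r))$. The next lemma is standard, and we prove it in Appendix \ref{app}.

\begin{lem}\label{green}
There is a structural $\eta\in(0,1/2)$ such that, for $Q\in\pO$ and $r>0$:
\begin{enumerate}[(a)]
\item $u\lesssim U(Q,r)$ on $C_r(Q)$, and $u(Z)\approx_\Lambda U(Q,r)$ if $Z\in\Omega\cap C_{\Lambda r}(Q)$ and $\dd(Z)\ge r/\Lambda$;
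\item $U(Q,s)\lesssim(s/r)^{2\eta}U(Q,r)$ for $s\le r$;
\item $\omega(\Delta_r(Q))\approx r^nU(Q,r)$.
\end{enumerate}
For a finite pole these hold, with structural constants, when $Q$ lies in a compact subset of $\{t<t_0\}$ and $r$ is small.
\end{lem}

Our local arguments use the pole only through this lemma, so the finite pole case needs no separate treatment.

It follows that $\omega$ is doubling and that $|D^ku|\lesssim_k u/\dd^k$ in $\Omega$. If $U(0,1)\lesssim1$, then $u$ has a structural modulus of continuity in $C_1$. Moreover
\begin{equation}\label{Uh}
\frac{U(Q,r)}r\approx h_{Q,r}\,\frac{\sigma(\Delta_r(Q))}{r^{n+1}}\gtrsim h_{Q,r}.
\end{equation}
Let $\Gamma(P)=\{Z\in\Omega:\|Z-P\|<3\dd(Z)\}$ and $\Delta_Z=\{P\in\pO:Z\in\Gamma(P)\}$. Then $\sigma(\Delta_Z)\gtrsim\dd(Z)^{n+1}$ and $\omega(\Delta_Z)\approx\dd(Z)^nu(Z)$.

\subsection{Oscillation of the Poisson kernel}
The following is well known for Euclidean weights; see \cite{K98}.

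\begin{lem}\label{JN}
There is a structural $\eps_0>0$ such that, if $\K:=\K(P,20r)\le\eps_0$, then on $\Delta_{20r}(P)$ we have $\omega=h\sigma$, $h>0$ a.e., and $\sigma$ is doubling on sub-balls. Moreover, for $P'\in\Delta_{2r}(P)$ and $s\le r$,
\begin{equation}\label{JNeq}
\fint_{\Delta_r(P)}\exp\Big(\frac{c\,|\log(h/h_{P,r})|}{\sqrt\K}\Big)d\sigma\le C,\qquad
\Big|\log\frac{h_{P',s}}{h_{P,r}}\Big|\lesssim\sqrt\K\,\log\frac{2r}s .
\end{equation}
Conversely, if $\pO$ is Ahlfors regular, $\omega=h\sigma$, and $\log h$ has small BMO norm $b$ on $\Delta_{20r}(P)$, then $\E(P,r)\lesssim b^2$.
\end{lem}

\begin{proof}
For each sub-ball $\Delta$, Jensen's inequality gives $\omega(\Delta)\le e^\K\int_\Delta h\,d\sigma$. Differentiating with respect to the doubling measure $\omega$ shows that $\omega$ has no singular part. Let $g=h/\fint_\Delta h\,d\sigma$. Then $\fint_\Delta(g-1-\log g)\,d\sigma\le\K$, and so
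\[
\fint_\Delta\big(|g-1|+|\log g|\big)\,d\sigma\lesssim\sqrt\K .
\]
Hence $|\sigma(E)/\sigma(\Delta)-\omega(E)/\omega(\Delta)|\lesssim\sqrt\K$ for $E\subset\Delta$. As $\omega$ is doubling, so is $\sigma$, and iteration gives the second estimate in \eqref{JNeq}. The first is the John--Nirenberg inequality. For the converse, let $f$ be $\log h$ minus its mean on $\Delta_r(P)$. Then $\E(P,r)=\log\fint e^f\le\fint(e^f-1-f)\lesssim b^2$, again by John--Nirenberg.
\end{proof}

We take $\eps_0$ so small that the averages of $(h/h_{P,r})^{\pm9}$ over $\Delta_r(P)$ are bounded, and that $h_{P',s}\gtrsim(s/r)^{1/2}h_{P,r}$ in \eqref{JNeq}.

\subsection{Affine approximation}
As in \cite{Az19,DLM22,BHMN23}, we measure how far $u$ is from an affine function by its Hessian. On $\Omega$ let
\[
d\mu=\dd^3u^{-2}|D^2u|^2\,dZ,\qquad\|\mu\|_+=\sup_{Q,r}r^{-n-1}\mu(C_r(Q)).
\]
For a large structural $K\ge10$, put $W(Q,r)=\{Z\in\Omega\cap C_{Kr}(Q):\dd(Z)\ge r/K\}$ and
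\begin{gather*}
a(Q,r)^2=\frac{\mu(W(Q,r))}{r^{n+1}},\qquad
\bar a(Q,r)^2=\frac1{r^{n+1}}\int_{C_{2Kr}(Q)}\Big(\frac\dd r\Big)^\eta d\mu,\\
b(P,r)=\sum_{j\ge0}2^{-j\eta}a(P,2^{-j}r),\qquad \beta(Q,r)=\sup_{P\in\Delta_{10r}(Q)}b(P,r).
\end{gather*}
Since $d\mu\lesssim dZ/\dd$, we always have $a\lesssim1$. So $\beta(Q,r)$ is small as soon as sufficiently many initial terms of the series are uniformly small. This is the case if $\bar a(Q,r)$ is small. For an Ahlfors regular boundary, Cauchy--Schwarz and Fubini give
\begin{equation}\label{bbar}
r^{-n-1}\int_{\Delta_{10r}(Q)}b(P,r)^2\,d\sigma(P)\lesssim\bar a(Q,r)^2\lesssim1 .
\end{equation}

Let $Z=(X,t)$ and $Z'=(X',t')$ be points of $\Omega\cap C_{100Lr}(Q)$ with $\dd\ge r/100$. Join both to a common later point by Definition \ref{nta}(ii). We choose $K$ so that $W(Q,r)$ contains a neighborhood of these paths of width comparable to $r$. Interior estimates for the adjoint caloric function $D^2u$ give $r^2|D^2u|+r^3|D^3u|\lesssim U(Q,r)a(Q,r)$ on the paths. Since $u_t=-\Delta u$, integration yields
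\begin{equation}\label{taylor}
|u(Z')-u(Z)-\nabla u(Z)\cdot(X'-X)|+r|\nabla u(Z')-\nabla u(Z)|\lesssim U(Q,r)\,a(Q,r).
\end{equation}
Let $\ell_{Q,r}$ be the first order Taylor polynomial in $X$ of $u$ at $A(Q,r)$. It does not depend on $t$.

\begin{lem}\label{chain}
Let $\ell=\ell_{Q,r}$ and $U=U(Q,r)$. If $P\in\Delta_{10r}(Q)$, $Z\in\Gamma(P)$ and $\dd(Z)\le r$, then
\[
|\ell(P)|\lesssim U\,b(P,r),\qquad|u(Z)-\ell(Z)+\ell(P)|\lesssim U\,(\dd(Z)/r)^\eta\,b(P,r).
\]
\end{lem}

\begin{proof}
Put $\ell_{-1}=\ell$, $\ell_j=\ell_{P,2^{-j}r}$ and $a_j=a(P,2^{-j}r)$. By \eqref{taylor} and Lemma \ref{green}(b),
\[
|(\ell_j-\ell_{j-1})(P)|+2^{-j}r|\nabla(\ell_j-\ell_{j-1})|\lesssim2^{-2j\eta}Ua_j .
\]
Also $\ell_j(P)\to0$, so summation gives the first estimate. For the second, choose $k$ with $2^{-k-1}r<\dd(Z)\le2^{-k}r$, and write the quantity to be estimated as
\[
(u-\ell_k)(Z)+\ell_k(P)+\big[(\ell_k-\ell)(Z)-(\ell_k-\ell)(P)\big].
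\]
Its modulus is at most $CU\sum_j\min\{1,2^{j-k}\}2^{-2j\eta}a_j\le CU2^{-k\eta}b(P,r)$.
\end{proof}

\begin{lem}\label{flat}
Keep this notation, and let $\beta=\beta(Q,r)$.
\begin{enumerate}[(a)]
\item If $\beta$ is small, then $r|\nabla\ell|\approx U$, and in $C_r(Q)$ we have $|u-\ell^+|\le C\beta U$ and $\{\ell>C\beta U\}\subset\Omega\subset\{\ell\ge-C\beta U\}$. In all cases $\theta(Q,r)\lesssim\beta$.
\item If $\sigma(\Delta_s(P))\le Ms^{n+1}$ for the sub-balls of $\Delta_{10Kr}(Q)$, then
\[
\nu(\Delta_r(Q)\times(0,r))\lesssim\mu(C_{3Kr}(Q)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ell(A(Q,r))=U$ and $|\ell(Q)|\lesssim Ub(Q,r)$. Hence $r|\nabla\ell|\approx U$ whenever $b(Q,r)$ is small. By Lemma \ref{chain}, $|u-\ell|\le C\beta U$ on $\overline\Omega\cap C_r(Q)$. The convex set $C_r(Q)\cap\{\ell>C\beta U\}$ therefore misses $\pO$. It contains the center of the interior cylinder, so it lies in $\Omega$. This proves (a), the last assertion being trivial when $\beta$ is not small.

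Using the plane $\{\ell=\ell(Q)\}$ and \eqref{bbar}, we get $\gamma(Q,r)\lesssim b(Q,r)^2+\bar a(Q,r)^2$. This too is trivial when $b(Q,r)$ is not small. Apply it at every $(P,s)\in\Delta_r(Q)\times(0,r)$ and use Fubini's theorem to obtain (b).
\end{proof}

\section{An Identity for the Gradient of the Green Function}\label{identity}

We begin with a pointwise computation. Its case $p=0$ is close to the integrations by parts behind the square function estimates of \cite{LN07,BHMN23}. For small constants it is essential that $p$ be arbitrary.

\begin{lem}\label{point}
Let $\Delta u+u_t=0$, $s\in\R$ and $p\in\R^n$. Put $v=u-s$ and $w=\nabla u-p$. Then
\begin{equation}\label{pointeq}
v\big(2|D^2u|^2+4u_t^2\big)=(\Delta+3\partial_t)\big(v|w|^2\big)-\dv\Big[\big(2|\nabla u|^2-2|p|^2+4vu_t\big)w\Big].
\end{equation}
\end{lem}

\begin{proof}
We have $\dv w=-u_t$ and $(\Delta+\partial_t)|w|^2=2|D^2u|^2$. Also $w\cdot\nabla|\nabla u|^2=\nabla u\cdot\nabla|w|^2$. Therefore
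\begin{align*}
(\Delta+3\partial_t)(v|w|^2)&=2u_t|w|^2+2\nabla u\cdot\nabla|w|^2+2v|D^2u|^2+2v\,\partial_t|w|^2,\\
\dv\big[(2|\nabla u|^2-2|p|^2)w\big]&=2\nabla u\cdot\nabla|w|^2-2u_t(|\nabla u|^2-|p|^2),\\
\dv[4vu_tw]&=4u_t\nabla u\cdot w+2v\,\partial_t|w|^2-4vu_t^2 .
\end{align*}
Subtract the last two lines from the first, and use $|w|^2+|\nabla u|^2-|p|^2=2\nabla u\cdot w$.
\end{proof}

\begin{prop}\label{ident}
Suppose that on $\Delta=\Delta_R(Q)$ the measures $\sigma$ and $\omega$ are finite and mutually absolutely continuous. Suppose also that, for some $r_0>0$, the function $H(P)=\sup_{r<r_0}r^{-n-1}\omega(\Delta_r(P))$ is in $L^2(\Delta,\omega)$. Then $\nabla u\in L^4_{\rm loc}(C_R(Q))$. For $|e|=1$, $w=\nabla u-e$ and $0\le\zeta\in C_c^\infty(C_R(Q))$,
\begin{equation}\label{identeq}
\int_\Omega\zeta u\big(2|D^2u|^2+4u_t^2\big)=\int\zeta\,(h^3-3h+2\hat n\cdot e)\,d\sigma+\int_\Omega\mathcal R,
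\end{equation}
where all the integrals converge and
\[
\mathcal R=u|w|^2(\Delta\zeta-3\zeta_t)+\big(2|\nabla u|^2-2+4uu_t\big)\,w\cdot\nabla\zeta .
\]
\end{prop}

This is \eqref{key}, because $h^3-3h+2\hat n\cdot e=(h-1)^2(h+2)-|\hat n-e|^2$.

\begin{proof}
\emph{Step 1: integration over level sets.} Let $\chi_s=s^{-1}1_{\{s<u<2s\}}$. By Lemma \ref{green}(a) and (b), the values of $\dd$ on $\Gamma(P)\cap\{s<u<2s\}$ lie in a bounded number of dyadic intervals. Since $\chi_su^2/\dd^2\lesssim\omega(\Delta_Z)/\dd^{n+2}$, Fubini's theorem gives, for $F\ge0$,
\begin{equation}\label{layer}
\int\chi_s\frac{u^2}{\dd^2}F\lesssim\int\sup_{\Gamma(P)\cap\{s<u<2s\}}F\ d\omega(P).
\end{equation}
As $s\to0$, the set $\supp\zeta\cap\{0<u<2s\}$ approaches $\pO$, and $u/\dd\lesssim H(P)$ on its intersection with $\Gamma(P)$. So $\int_{\supp\zeta}\chi_s(u/\dd)^4$ is bounded for small $s$. In particular $u/\dd$ and $\nabla u$ are locally in $L^4$.

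Let $\mathcal R_s$ be $\mathcal R$ with the two undifferentiated factors $u$ replaced by $u-s$. On $\{u>s\}$ it is dominated by the integrable function $C_\zeta(1+(u/\dd)^3)1_{\supp\zeta}$. For a regular value $s$ of $u$, multiply \eqref{pointeq}, with $p=e$, by $\zeta$ and integrate by parts over $\{u>s\}$. The only boundary term comes from the field
\[
B=\nabla(v|w|^2)-(2|\nabla u|^2-2+4vu_t)w,
\]
and on $\{v=0\}$ we have $-B\cdot\nabla u=|\nabla u|^4-3|\nabla u|^2+2e\cdot\nabla u$. By Sard's theorem and the coarea formula,
\begin{equation}\label{approx}
\fint_s^{2s}\!\int_{\{u>s'\}}\Big[\zeta(u-s')\big(2|D^2u|^2+4u_t^2\big)-\mathcal R_{s'}\Big]dZ\,ds'
=\int\zeta\chi_s\big(|\nabla u|^4-3|\nabla u|^2+2e\cdot\nabla u\big).
\end{equation}
Let $f_s''=s^{-1}1_{(s,2s)}$ with $f_s(0)=f_s'(0)=0$. In the sense of distributions,
\begin{equation}\label{weak}
\chi_s\nabla u=\nabla f_s'(u)\to\hat n\sigma,\qquad\chi_s|\nabla u|^2=(\Delta+\partial_t)f_s(u)\to\omega .
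\end{equation}
The right side of \eqref{approx} is thus bounded, and $\int_\Omega\zeta u|D^2u|^2<\infty$ by monotone convergence. It remains to find the limit of $\int\zeta\chi_s|\nabla u|^4$.

\emph{Step 2: non-tangential limits.} The measure $1_\Omega u|D^2u|^2dZ$ is locally finite and singular with respect to $\omega$. So for $\omega$-a.e.\ $P\in\Delta$ its density with respect to $\omega$ is zero, $H(P)<\infty$, and $P$ is an $\omega$-Lebesgue point of $\hat n/h$. Fix such a $P$. By \eqref{Uh} and Lemma \ref{green}(c), $U(P,r)/r$ stays between two positive constants as $r\to0$. The vanishing density gives $\sup_{P'\in\Delta_{10r}(P)}a(P',2^{-j}r)\to0$ for each $j$, and so $\beta(P,r)\to0$.

Take any sequence $r\to0$ along which $\nabla\ell_{P,r}\to p$. By Lemma \ref{flat}(a), $p\ne0$, and the parabolic rescalings about $P$ of $u/r$ and $1_\Omega$ converge in $C_1$ to $(p\cdot X)^+$ and $1_{\{p\cdot X>0\}}$. Hence the rescalings of $\omega$ and $\hat n\sigma$ converge to $|p|$ and $p/|p|$ times surface measure on $\{p\cdot X=0\}$. As $\hat n\sigma=(\hat n/h)\omega$, the Lebesgue point property gives $p/|p|^2=\hat n(P)/h(P)$. Thus $\nabla\ell_{P,r}\to h(P)\hat n(P)$. By \eqref{taylor}, $\nabla u$ has the same limit at $P$ along $\Gamma(P)$.

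\emph{Step 3.} For bounded continuous $\psi$, \eqref{layer} and dominated convergence give
\[
\limsup_{s\to0}\int\zeta\chi_s|\nabla u|^2\,\big||\nabla u|^2-\psi\big|\le C_\zeta\int_\Delta|h^2-\psi|\,d\omega .
\]
Since $h\lesssim H$, the right side can be made arbitrarily small. Together with \eqref{weak} this shows that $\int\zeta\chi_s|\nabla u|^4\to\int\zeta h^2d\omega=\int\zeta h^3d\sigma$. Now let $s\to0$ in \eqref{approx}.
\end{proof}

\begin{cor}\label{cacc}
Assume these hypotheses on $\Delta_1$, and let $U(0,1)\lesssim1$. Fix $\varphi\in C_c^\infty(C_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $C_{1/2}$. Then
\[
c\int_\Omega\varphi^2\big(u|D^2u|^2+|w|^4\big)\le\int\varphi^2(h^3-3h+2\hat n\cdot e)\,d\sigma+C\int_{\Omega\cap C_1}|w|^2 .
\]
\end{cor}

\begin{proof}
Let $g=|w|(1+|w|)$, $I=\int_\Omega\varphi^2u|D^2u|^2$ and $J=\int_{\Omega\cap C_1}|w|^2$. Integrating by parts against $(u-s)^+$ and letting $s\to0$, we find
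\[
\int_\Omega\varphi^2|w|^2|\nabla u|^2=-\int_\Omega u\dv(\varphi^2|w|^2\nabla u)\lesssim\int_\Omega\varphi g\,\big(\varphi u|D^2u|+|w|\big).
\]
Now $g^2\lesssim|w|^2+|w|^2|\nabla u|^2$, $u\lesssim1$, and all these integrals are finite. Hence $\int_\Omega\varphi^2g^2\lesssim I+J$. For $\zeta=\varphi^2$ we have $|\mathcal R|\lesssim|w|\,(|w|+\varphi g+\varphi u|D^2u|)$, so $\int_\Omega|\mathcal R|\lesssim J+\sqrt{IJ}$. Insert this in \eqref{identeq} and absorb.
\end{proof}

\section{Flatness at One Scale Implies Flatness at Smaller Scales}\label{decay}

Throughout this section assume \eqref{qual} and $\K(Q,R)\le\eps_0$. Take $r_0=R/100$ in the definition of $H$. Then $H\le\Theta\,\mathcal Mh$, where $\mathcal M$ is the maximal operator of $\sigma$ truncated at $r_0$. By Lemma \ref{JN}, $h$ and $\mathcal Mh$ are in $L^9(\Delta_{R/100}(Q),\sigma)$. By H\"older's inequality, $H^2h$ is $\sigma$-integrable there. So Proposition \ref{ident} applies on every sub-ball of $\Delta_{R/100}(Q)$. This is the only use of \eqref{qual}.

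For such a sub-ball define the excess
\[
T(P,r)=\inf_{|e|=1}\frac1{r^{n+2}}\int_{\Omega\cap C_r(P)}\Big|\frac{\nabla u}{h_{P,r}}-e\Big|^2 .
\]
By \eqref{JNeq},
\begin{equation}\label{Ttriv}
T(P,s)\le C_\tau\big(T(P,r)+\K(P,20r)\big)\qquad\text{for }\tau r\le s\le r .
\end{equation}
Poincar\'e's inequality, on the time slices which cut both cylinders of Definition \ref{nta}(i), gives $r^nU(P,r)^2\lesssim\int_{C_r(P)}|\nabla u|^2$. In view of \eqref{Uh},
\begin{equation}\label{adr}
T(P,r)\le1\quad\Longrightarrow\quad U(P,r)\approx rh_{P,r}\ \text{ and }\ \sigma(\Delta_r(P))\lesssim r^{n+1}.
\end{equation}

The proof of Theorem \ref{main} rests on two lemmas. The first makes the excess small at one scale, and the second makes it decay. In both proofs we consider sequences of domains with the same structural constants, and often drop the index.

\begin{lem}\label{start}
For each $\eps_1>0$ there are $\tau_1,\eps'\in(0,1/4)$ such that $\theta(P,r)\le\eps'$ and $\K(P,20r)\le\eps'$ imply $T(P,\tau_1r)\le\eps_1$.
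\end{lem}

\begin{proof}
Consider a sequence with $P=0$, $r=1$ and $U(0,1)=1$, along which $\theta(0,1)$ and $\K(0,20)$ tend to zero. It suffices to show that, along a subsequence, $\limsup T(0,\tau_1)\le C\tau_1^2$ with $C$ structural.

After rotations and passing to a subsequence, $\Omega\cap C_1$ tends to $C_1^+$ and $u\to u_\infty$ uniformly. The limit is adjoint caloric in $C_1^+$ and vanishes on $\{x_n\le0\}$. By odd reflection it is smooth up to $\{x_n=0\}$ in $C_{1/2}^+$, with structural bounds. Thus $\omega\rightharpoonup k\,dx'dt$, where $k=\partial_nu_\infty(x',0^+,t)$. By \eqref{Uh} we may assume that $h_{0,1}\to h_\infty\in[0,C]$.

Take $e=e_n$ in Corollary \ref{cacc}. The boundary term is bounded above, by \eqref{gauss} and because $\int_{\Delta_1}h^3d\sigma\lesssim h_{0,1}^2\omega(\Delta_1)\lesssim1$. The solid term is bounded because $u$ is a bounded subsolution in $C_2$. So $\nabla u$ is bounded in $L^4(C_{1/2})$ and $uu_t$ is bounded in $L^2(C_{1/2})$.

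Let $0\le\zeta\in C_c^\infty(C_{1/2})$. Then $1_\Omega\mathcal R$ is bounded in $L^{4/3}$ and converges a.e., so its integral converges. By \eqref{JNeq}, $\int\zeta h^3d\sigma\to h_\infty^2\int\zeta k\,dx'dt$. Pass to the limit in \eqref{identeq}, using Fatou's lemma on the left. The smooth function $u_\infty$ satisfies \eqref{identeq} with kernel $k$. Subtracting, we get $\int\zeta k^3\,dx'dt\le h_\infty^2\int\zeta k\,dx'dt$, so $k\le h_\infty$. On the other hand,
\[
\int\zeta k\,dx'dt=\lim h_{0,1}\int\zeta\,d\sigma\ge\lim h_{0,1}\int\zeta\,\hat n\cdot e_n\,d\sigma=h_\infty\int\zeta\,dx'dt .
\]
Hence $k\equiv h_\infty$ in $C_{1/2}$, and $h_\infty\gtrsim1$ by Lemma \ref{green}(c). It follows that $|\nabla u_\infty/h_\infty-e_n|\lesssim\tau_1$ on $C_{\tau_1}^+$. The $L^4$ bound makes $\nabla u$ converge in $L^2(C_{1/2})$, and the claim follows.
\end{proof}

\begin{lem}\label{improve}
There is a structural $C_0$ with the following property. For each small $\tau>0$ there are $\eps_1\in(0,1)$ and $C_\tau$ such that $T(P,r)\le\eps_1$ implies
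\[
T(P,\tau r)\le C_0\tau^2\,T(P,r)+C_\tau\K(P,20r).
\]
\end{lem}

\begin{proof}
Suppose that this fails for some $\tau$. Then there is a sequence with $P=0$, $r=1$, $h_{0,1}=1$ and $\kappa^2:=T(0,1)\to0$, whose $j$th term satisfies $T(0,\tau)>C_0\tau^2\kappa^2+j\K(0,20)$. By \eqref{Ttriv}, $\kappa>0$ for large $j$, and $\K(0,20)=o(\kappa^2)$. Rotate so that $e_n$ attains $T(0,1)$, and let $w=\nabla u-e_n$. From \eqref{adr}, \eqref{JNeq} and Corollary \ref{cacc},
\begin{equation}\label{energy}
\int_{\Delta_{1/2}}|\hat n-e_n|^2d\sigma+\int_{\Omega\cap C_{1/2}}u|D^2u|^2\lesssim\kappa^2,\qquad\int_{\Delta_1}|h-1|\,d\sigma=o(\kappa).
\end{equation}

Let $\rho=1/(4K)$. By \eqref{energy}, $\beta(0,\rho)\to0$. By interior estimates, $\nabla\ell_{0,\rho}=e_n+O(\kappa)$. So Lemma \ref{flat}(a) shows that $\Omega\cap C_\rho\to C_\rho^+$ and $u\to x_n^+$ in $C_\rho$. Since $u_t=-\dv w$, after subtracting constants and passing to a subsequence, $(u-x_n)/\kappa$ converges locally smoothly in $C_\rho^+$ to an adjoint caloric function $z$. We normalize $z$ to vanish at a fixed interior point. Then $\int_{C_\rho^+}|\nabla z|^2\le1$, and integration in $x_n$ gives $\int_{C_{\rho/2}^+}z^2\lesssim1$.

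\medskip\noindent{\bf Claim 1:} {\it The functions $1_\Omega|w|^2/\kappa^2$ are uniformly integrable in $C_\rho$.}

Let $\rho_k=2^{-k}\rho$. Let $g_k(Z)^2$ be $\rho_k^{-n}$ times the integral of $|D^2u|^2$ over
\[
\Omega\cap C_{1/2}\cap C_{2K\rho_k}(Z)\cap\{\dd\ge\rho_k/K\}.
\]
For $Z\in\Omega\cap C_\rho$, apply \eqref{taylor} at a boundary point nearest to $Z$ and at the scales $\rho_k\ge\dd(Z)$. This gives $|w(Z)|\lesssim\kappa+\sum_kg_k(Z)$. By \eqref{Uh} and the choice of $\eps_0$, $u\gtrsim\dd^{3/2}$ in $\Omega\cap C_{1/2}$. Hence \eqref{energy} and Fubini's theorem give
\[
\|g_k\|_{L^\infty}\le C_k\kappa,\qquad\|g_k\|_{L^2}^2\lesssim\rho_k^2\rho_k^{-3/2}\kappa^2 .
\]
For each $m$, then, $|w|/\kappa$ is at most a constant $C_m$ plus a function of $L^2$ norm $O(2^{-m/4})$. This proves Claim 1.

\medskip\noindent{\bf Claim 2:} {\it The even reflection of $z$ is adjoint caloric in $C_{\rho/2}$.}

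Let $\zeta\in C_c^\infty(C_{\rho/2})$. By \eqref{gauss} and the definition of $\omega$,
\[
\int\zeta(h-\hat n\cdot e_n)\,d\sigma=-\int_\Omega(w\cdot\nabla\zeta+u\zeta_t).
\]
The left side is $o(\kappa)$ by \eqref{energy}, since $1-\hat n\cdot e_n=|\hat n-e_n|^2/2$. Write $u=u\,\partial_nu-u\,w\cdot e_n$, and note that $\int u\,\partial_nu\,\zeta_t=-\frac12\int u^2\partial_n\zeta_t=\int uu_t\,\partial_n\zeta$. This gives
\[
\int_\Omega\big(w\cdot\nabla\zeta+uu_t\,\partial_n\zeta-u\,(w\cdot e_n)\,\zeta_t\big)=o(\kappa).
\]
Both $w/\kappa$ and $uu_t/\kappa$ are bounded in $L^2(\Omega\cap C_{1/2})$, so in the limit
\[
\int_{\{x_n>0\}}\nabla z\cdot\nabla\zeta+x_n(z_t\,\partial_n\zeta-\partial_nz\,\zeta_t)=0 .
\]
The second term integrates to $\int z\zeta_t$. To see this, replace $x_n$ by $(x_n-s)^+$, integrate by parts and let $s\to0$. Hence $\int_{\{x_n>0\}}\nabla z\cdot\nabla\zeta+z\zeta_t=0$, which proves Claim 2.

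\medskip
By Claim 2, $\xi=\nabla z(0)$ is orthogonal to $e_n$, and $|\nabla z-\xi|\lesssim\tau$ in $C_\tau^+$ if $\tau\le\rho/4$. Test $T(0,\tau)$ with the unit vector in the direction $e_n+\kappa\xi$, which is $e_n+\kappa\xi+O(\kappa^2)$. Since $h_{0,\tau}=1+o(\kappa)$, Claim 1 gives
\[
\limsup\kappa^{-2}T(0,\tau)\le\tau^{-n-2}\int_{C_\tau^+}|\nabla z-\xi|^2\le C'\tau^2
\]
with $C'$ structural. This is a contradiction if $C_0>C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\alpha$. Fix $\tau$ with $C_0\tau^2\le\tau^{2\alpha}\le1/2$. Take $\eps_1$ from Lemma \ref{improve}, and then $\tau_1$ from Lemma \ref{start}. For $P\in\Delta_{R/200}(Q)$ we have $\theta(P,R/200)\le400\eps$. Put $r_k=\tau^k\tau_1R/200$. If $\eps$ is small, the two lemmas and induction give $T(P,r_k)\le\eps_1$ for all $k$, and
\[
T(P,r_k)\le\tau^{2\alpha k}+C\sum_{i<k}\tau^{2\alpha(k-i)}\K(P,20r_i).
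\]
The bound for $\sigma$ now follows from \eqref{adr}.

Let $\Xi(r)$ be the bracket in \eqref{mainest}. If $P\in\Delta_r(Q)$, then $\K(P,20r_i)\le\K(Q,21\max\{r,r_i\})$. With \eqref{Ttriv} we obtain
\[
T(P,s)+\K(P,20s)\lesssim\Xi(r)\qquad\text{for }P\in\Delta_r(Q),\ s\le r\le cR .
\]
As $\Xi(\Lambda r)\le\Lambda^2\Xi(r)$, we may enlarge the ranges of $P$ and $s$ by any structural factor, after decreasing $c$. For these $P$ and $s$, Corollary \ref{cacc} at scale $2s$ and \eqref{JNeq} give
\begin{equation}\label{carl}
\inf_{|e|=1}\fint_{\Delta_s(P)}|\hat n-e|^2d\sigma\lesssim\Xi(r),\qquad
\int_{\Omega\cap C_s(P)}u|D^2u|^2\lesssim\Xi(r)\int_{\Delta_s(P)}h^3d\sigma .
\end{equation}

The second inequality is a Carleson condition with respect to $h^3\sigma$, which is doubling by Lemma \ref{JN}. Now $d\mu=(\dd/u)^3u|D^2u|^2dZ$. On $\Gamma(P')\cap C_s(P)$, \eqref{Uh} and Jensen's inequality give $\dd/u\lesssim\mathcal M(h^{-1}1_{\Delta_{5s}(P)})(P')$. By Carleson's embedding lemma, H\"older's inequality and Lemma \ref{JN},
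\[
\mu(C_s(P))\lesssim\Xi(r)\int_{\Delta_{4s}(P)}\big[\mathcal M(h^{-1}1_{\Delta_{5s}(P)})\big]^3h^3\,d\sigma\lesssim\Xi(r)\,s^{n+1}.
\]
Lemma \ref{flat} turns this into the bounds for $\theta^2$ and $\nu$. Together with \eqref{carl}, this proves \eqref{mainest}.
\end{proof}

\section{The Carleson Condition for Large Constants}\label{large}

From now on $\pO$ is Ahlfors regular. We combine the case $p=0$ of Lemma \ref{point} with a stopping time on the density of $\omega$. Such stopping times appear in \cite{BHMN25}, and their relation to $\E$ is as in \cite{FKP91,Az19}.

\begin{prop}\label{largeprop}
For $Q\in\pO$ and $r>0$ we have $\mu(C_r(Q))\lesssim r^{n+1}(1+\E(Q,Cr))$.
\end{prop}

\begin{proof}
Let $Q=0$, $r=1$ and $h_{0,1}=1$. We use the dyadic cubes of David and Christ on $\pO$ \cite{C90}. A cube $I$ of side $l(I)$ has diameter $\lesssim l(I)$ and contains a surface ball of radius $\gtrsim l(I)$. It also has thin boundary:
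\[
\sigma(\{P\in I:\dist(P,\pO\setminus I)\le s\,l(I)\})\lesssim s^c\sigma(I).
\]
Consider the unit cubes which meet $\Delta_4$, and their descendants. Put $h_I=\omega(I)/\sigma(I)$. Call the unit cubes \emph{tops}. If $J$ is a top, the maximal $I\subset J$ with $h_I/h_J\notin[1/2,2]$ are also tops, the \emph{successors} of $J$. We claim that
\begin{equation}\label{pack}
\sum_{J\text{ top}}\sigma(J)\lesssim1+\E(0,C).
\end{equation}

Ignore the cubes of side less than $2^{-k}$. On a top $J$, let $g=h_I$ on each successor $I$, and $g=h_I$ on each remaining cube $I$ of side $2^{-k}$. Since $\int_Jg\,d\sigma\le\omega(J)$,
\[
\int_J\log\frac{h_J}g\,d\sigma\ge\int_J\Big(\frac g{h_J}-1-\log\frac g{h_J}\Big)d\sigma\gtrsim\sum_{I\text{ successor of }J}\sigma(I).
\]
The left sides telescope when summed over $J$. By Jensen's inequality their sum is at most $C+\int_{\Delta_C}\log^+(1/h)\,d\sigma\lesssim1+\E(0,C)$. Letting $k\to\infty$ gives \eqref{pack}.

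Let $\{\psi_I\}$ be a Whitney partition of unity on $\Omega\cap C_2$, indexed so that $\dd\approx l(I)\gtrsim\dist(\cdot,I)$ on $\supp\psi_I$. Let $J(I)$ be the smallest top containing $I$, and put $f=\sum_I\psi_Ih_{J(I)}^{-3}$. By \eqref{Uh},
\[
f\approx(\dd/u)^3,\qquad\dd|\nabla f|+\dd^2(|\Delta f|+|f_t|)\lesssim f .
\]
Call $I$ \emph{bad} if $\supp\psi_I$ meets $\supp\psi_{I'}$ for some $I'$ with $J(I')\ne J(I)$. Outside the supports of the bad $\psi_I$, the function $f$ is locally constant.

If $I$ is bad, let $J$ be whichever of $J(I)$ and $J(I')$ has the smaller side. Either $l(J)\lesssim l(I)$, or $J$ contains one of $I,I'$ and is disjoint from the other. In both cases $l(I)\lesssim l(J)$, and $I$ is within $Cl(I)$ of both $J$ and $\pO\setminus J$. For fixed $J$, the thin boundary property bounds the sum of $\sigma(I)$ over such $I$ by $C\sigma(J)$. Hence $\sum_{I\text{ bad}}\sigma(I)\lesssim1+\E(0,C)$.

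Let $\varphi\in C_c^\infty(C_2)$ be a cutoff equal to $1$ on $C_1$, and let $\zeta=f\varphi\sum_{l(I)\ge s}\psi_I\in C_c^\infty(\Omega)$. Test \eqref{pointeq}, with $v=u$ and $p=0$, against $\zeta$:
\[
\int\zeta u|D^2u|^2\lesssim\int\Big(\frac u\dd\Big)^3\big(|\nabla\zeta|+\dd|\Delta\zeta|+\dd|\zeta_t|\big)
\lesssim1+\int_{\Omega\cap C_2\cap\{\dd\approx s\}}\frac{dZ}\dd+\sum_{I\text{ bad}}\sigma(I).
\]
The middle term is bounded by Ahlfors regularity. Let $s\to0$.
\end{proof}

\section{Bounding the Oscillation of the Poisson Kernel}\label{converse}

In this section we prove that $\log[h]_{A_\infty}\lesssim\|\mu\|_+\lesssim\|\nu\|_+$.

\subsection{The Green function is nearly affine}
The next lemma is the Dirichlet counterpart of Lemma \ref{improve}.

\begin{lem}\label{dir}
There is $C_0$ such that, for each small $\tau>0$,
\[
a(Q,\tau r)^2\le C_0\tau^2\,\bar a(Q,r)^2+C_\tau\,\gamma(Q,10r).
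\]
\end{lem}

\begin{proof}
Suppose not. Note that $a(Q,\tau r)\le C_\tau\bar a(Q,r)$ and $\bar a\lesssim1$. So there is a sequence with $Q=0$, $r=1$, $U(0,1)=1$ and $\kappa:=\bar a(0,1)>0$, along which $a(0,\tau)^2>C_0\tau^2\kappa^2$ and $\gamma(0,10)=o(\kappa^2)$. Rotate so that $\{x_n=0\}$ attains $\gamma(0,10)$ and $\Omega\cap C_5\to C_5^+$. Along a subsequence $u$ converges, and by Lemma \ref{green}(a) and Hopf's lemma the limit is at least $cx_n$ in $C_{1/2}^+$. So eventually $U(0,\tau)\gtrsim\tau$.

Write $\ell_{0,1}=\lambda x_n+\ell'(x')$, where $|\lambda|\lesssim1$. By Lemma \ref{chain} and \eqref{bbar}, $\int_{\Delta_1}|\ell'|^2d\sigma\lesssim\kappa^2$. The projection of $\Delta_1$ covers $C_{1/2}\cap\{x_n=0\}$, so $|\nabla\ell'|\lesssim\kappa$. For $Z\in\Omega\cap C_1$ and $P\in\Delta_Z$, Lemma \ref{chain} now gives
\[
|u(Z)-\lambda x_n(Z)|\lesssim\dd(Z)^\eta\big(b(P,1)+\kappa\big)+|x_n(P)| .
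\]
Average over $P\in\Delta_Z$ and use Fubini's theorem. For $0<s<1$ we get
\[
\int_{\Omega\cap C_1\cap\{s<\dd<2s\}}\frac{|u-\lambda x_n|}\kappa\lesssim s^{1+\eta}+o(1).
\]
Thus a subsequence of $(u-\lambda x_n)/\kappa$ converges locally smoothly in $C_1^+$ to an adjoint caloric $z$ with $\int_{C_1^+\cap\{x_n<s\}}|z|\lesssim s^{1+\eta}$.

The odd reflection of $z$ is adjoint caloric in $C_1$. Indeed, an odd test function is $O(|x_n|)$, so cutting it off at $|x_n|\approx s$ produces an error $O(s^\eta)$. Hence $|D^2z|\lesssim1$ in $C_{1/2}^+$. If $K\tau\le1/4$, it follows that
\[
\limsup\kappa^{-2}a(0,\tau)^2\le C'\tau^{-n-1}\tau^{n+2}\tau^3\tau^{-2}=C'\tau^2 .
\]
This is a contradiction if $C_0>C'$.
\end{proof}

\begin{prop}\label{munu}
$\|\mu\|_+\lesssim\|\nu\|_+$.
\end{prop}

\begin{proof}
For small $s>0$ let $\pi(r)=\min\{1,r/s,1/(sr)\}^{\eta/2}$, and let $\mathcal A_s$ be the Carleson norm of $\pi(\dd)\,d\mu$. It is finite, since $d\mu\lesssim dZ/\dd$ and $\int_0^\infty\pi(r)\,dr/r<\infty$. We have $\pi(r)/\pi(r')\le\max\{r/r',r'/r\}^{\eta/2}$. From this and Fubini's theorem,
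\[
\pi(r)\bar a(P,r)^2\lesssim\mathcal A_s,\qquad\int_{\Delta_{4R}(Q)}\int_0^R\pi(r)\bar a(P,r)^2\frac{dr}r\,d\sigma\lesssim\mathcal A_sR^{n+1}.
\]
By Fubini's theorem again and Lemma \ref{dir},
\begin{align*}
\int_{C_R(Q)}\pi(\dd)\,d\mu&\lesssim\int_{\Delta_{4R}(Q)}\int_0^{R/\tau}\pi(\tau r)\,a(P,\tau r)^2\frac{dr}r\,d\sigma\\
&\lesssim\Big(\tau^{2-\eta/2}\log\frac1\tau\ \mathcal A_s+C_\tau\|\nu\|_+\Big)R^{n+1}.
\end{align*}
Fix $\tau$ small, absorb $\mathcal A_s$, and let $s\to0$.
\end{proof}

\subsection{An approximate martingale}
If $\bar a(Q,r)$ is small, let $m(Q,r)=\nabla\ell_{Q,r}/|\nabla\ell_{Q,r}|^2$. By Lemma \ref{flat}(a), $|m(Q,r)|\approx1/h_{Q,r}$. We show that this vector is nearly an $\omega$-average of $\hat n/h$. Call $\phi$ a \emph{bump at scale $r$} if $|\phi|+r|\nabla\phi|+r^2(|D^2\phi|+|\phi_t|)\lesssim1$.

\begin{lem}\label{mart}
If $\bar a(Q,r)$ is small and $\phi\in C_c^\infty(C_{r/2}(Q))$ is a bump at scale $r$, then
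\[
\Big|\int\phi\,\big(\hat n\,d\sigma-m(Q,r)\,d\omega\big)\Big|\lesssim\bar a(Q,r)\,r^{n+1}.
\]
\end{lem}

\begin{proof}
Let $Q=0$, $r=1$, $U(0,1)=1$ and $\ell=\ell_{0,1}$. The integral equals $-\int1_\Omega\nabla\phi-m\int u(\Delta\phi-\phi_t)$. This vanishes if $(1_\Omega,u)$ is replaced by $(1_{\{\ell>0\}},\ell^+)$. So it suffices to bound $|E|$ and $\int_{C_{1/2}}|u-\ell^+|$, where $E=C_{1/2}\cap(\Omega\,\triangle\,\{\ell>0\})$.

From a point of $E$, move away from the plane $\{\ell=0\}$ along its normal. By Lemma \ref{flat}(a) we meet $\Delta_1$. Since projections do not increase measure, $|E|\lesssim\int_{\Delta_1}|\ell|\,d\sigma\lesssim\bar a(0,1)$, by Lemma \ref{chain} and \eqref{bbar}. The same two results give
\[
\int_{\Omega\cap C_{1/2}}|u-\ell|\lesssim\int_{\Omega\cap C_{1/2}}\fint_{\Delta_Z}b(P,1)\,d\sigma\,dZ\lesssim\bar a(0,1).
\]
Finally, $|u-\ell^+|\le1_\Omega|u-\ell|+C1_E$ in $C_{1/2}$.
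\end{proof}

\begin{prop}\label{entmu}
$\log[h]_{A_\infty}\lesssim\|\mu\|_+$.
\end{prop}

\begin{proof}
Let $\mathcal A=\|\mu\|_+<\infty$. By scaling it suffices to bound $\E(0,1)$. For $k\ge0$ let $\rho_k=2^{-k}$, and let $\{P_i\}_{i\in\mathcal I_k}$ be a maximal $\rho_k$-separated subset of $\pO$. Choose bumps $0\le\phi_i\in C_c^\infty(C_{2\rho_k}(P_i))$ at scale $\rho_k$, with $\sum_{\mathcal I_k}\phi_i=1$ on $\pO$ and $\phi_i\gtrsim1$ on $\Delta_{\rho_k}(P_i)$. For $i\in\mathcal I_k$ put
\[
h_i=h_{P_i,\rho_k},\qquad a_i=\bar a(P_i,4\rho_k),\qquad\sigma_i=\rho_k^{n+1}.
\]
By Fubini's theorem,
\begin{equation}\label{disc}
\sum_{\rho_k\le r}\ \sum_{i\in\mathcal I_k,\ P_i\in\Delta_r(P)}a_i^2\sigma_i\lesssim\mathcal Ar^{n+1}.
\end{equation}
Call $i$ \emph{good} if $a_i$ is below a small fixed constant, and then let $m_i=m(P_i,4\rho_k)$. Call $i\in\mathcal I_k$ and $j\in\mathcal I_{k+1}$ \emph{adjacent} if $\phi_i\phi_j\not\equiv0$. In that case $a_j\lesssim a_i$. If both are good, \eqref{taylor} also gives $|m_j-m_i|\lesssim a_i|m_i|$.

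For $F$ smooth on $\R^n\setminus\{0\}$, define the signed measure
\[
\lambda_F[m]=F(m)\,\omega+\nabla F(m)\cdot(\hat n\sigma-m\omega).
\]
Then
\begin{equation}\label{breg}
\begin{aligned}
\lambda_F[m']-\lambda_F[m]={}&\big(F(m')-F(m)-\nabla F(m)\cdot(m'-m)\big)\,\omega\\
&+\big(\nabla F(m')-\nabla F(m)\big)\cdot(\hat n\sigma-m'\omega).
\end{aligned}
\end{equation}
For $m=m_i$ and $m'=m_j$, Lemma \ref{mart} shows that both terms are quadratic in $a_i$ when tested against a bump supported in $\supp\phi_j$.

\medskip\noindent\emph{Step 1: $\E(0,1)\lesssim1+\mathcal A$.}
Normalize $h_{0,1}=1$ and take $F(m)=|m|^2$. Let $\lambda_i=\lambda_F[m_i]$ if $i$ is good, and $\lambda_i=h_i^{-1}\sigma$ otherwise. Put $\lambda^k=\sum_{\mathcal I_k}\phi_i\lambda_i$. The total variation of $\lambda_i$ on $\supp\phi_i$ is $\lesssim\sigma_i/h_i$, and $\int\phi_i\,d\lambda_i\gtrsim\sigma_i/h_i$ by Lemma \ref{mart}.

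Call a positive function $\Phi$ \emph{$k$-slow} if $\rho_k|\nabla\log\Phi|+\rho_k^2(|D^2\log\Phi|+|\partial_t\log\Phi|)$ is everywhere below a small fixed constant. For such $\Phi$ and $i\in\mathcal I_k$,
\begin{equation}\label{slow}
\int\Phi\phi_i\,d\lambda_i\approx\Phi(P_i)\frac{\sigma_i}{h_i},\qquad
\Big|\int\Phi\,d(\lambda^{k+1}-\lambda^k)\Big|\lesssim\sum_{i\in\mathcal I_k}a_i^2\,\Phi(P_i)\frac{\sigma_i}{h_i}.
\end{equation}
The first estimate holds because $\Phi$ is nearly constant on $\supp\phi_i$. For the second, write $\lambda^{k+1}-\lambda^k=\sum\phi_i\phi_j(\lambda_j-\lambda_i)$, summed over adjacent pairs. If both indices are good, use \eqref{breg}. Otherwise $a_i\gtrsim1$, and the total variation bound suffices.

By doubling, $1/h_i$ grows at most polynomially in $\|P_i\|$ for fixed $k$. Let $\Psi_s(X,t)=(1+|X/s|^4+(t/s^2)^2)^{-q}$, with $q\ge n$ large enough to make the sums below converge. For large $\Lambda$ and $B$, put
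\[
S_k=\sum_{i\in\mathcal I_k}a_i^2\,\Psi_{\Lambda\rho_k}(\cdot-P_i),\qquad\Phi_0=\Psi_\Lambda,\qquad\Phi_{k+1}=\frac{\Phi_k}{1+BS_k}.
\]
We have $|\nabla S_k|\lesssim S_k/(\Lambda\rho_k)$ and $|D^2S_k|+|\partial_tS_k|\lesssim S_k/(\Lambda\rho_k)^2$. The corresponding derivatives of $\log(1+BS_k)$ are therefore $O((\Lambda\rho_k)^{-1})$ and $O((\Lambda\rho_k)^{-2})$, uniformly in $B$. Summing geometric series, we can fix $\Lambda$, independently of $B$, so that $\Phi_k$, $\Phi_{k+1}$ and $S_k\Phi_{k+1}$ are $k$-slow (the last one unless it vanishes identically). Since $S_k(P_i)\ge a_i^2$, \eqref{slow} gives
\begin{align*}
\int\Phi_{k+1}\,d\lambda^{k+1}-\int\Phi_k\,d\lambda^k&=\int\Phi_{k+1}\,d(\lambda^{k+1}-\lambda^k)-B\int S_k\Phi_{k+1}\,d\lambda^k\\
&\le(C-cB)\sum_{i\in\mathcal I_k}a_i^2\,\Phi_{k+1}(P_i)\frac{\sigma_i}{h_i}.
\end{align*}
Fix $B=C/c$. Then $\int_{\Delta_1}\Phi_k(P)\,h_{P,\rho_k}^{-1}\,d\sigma(P)\lesssim\int\Phi_k\,d\lambda^k\le\int\Phi_0\,d\lambda^0\lesssim1$. By Fatou's lemma,
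\[
\int_{\Delta_1}\frac1h\exp\Big(-B\sum_kS_k\Big)d\sigma\lesssim1 .
\]
Jensen's inequality gives $\E(0,1)\le C+B\fint_{\Delta_1}\sum_kS_k\,d\sigma$. The last average is at most $C\sum_k\sum_{\mathcal I_k}a_i^2\sigma_i(1+\|P_i\|)^{-n-2}$, which is $\lesssim\mathcal A$ by \eqref{disc}.

\medskip\noindent\emph{Step 2: small $\mathcal A$.}
By Step 1 we may assume $\mathcal A$ so small that every index is good. Step 1 also gives $\log[h]_{A_\infty}\lesssim1$. As in Lemma \ref{JN}, it follows that $\omega=h\sigma$ and $\|\log h\|_{\rm BMO}\lesssim1$. Now normalize $u$ so that $|m(0,4)|=1$. Then $\log h$ is bounded in $L^2(\Delta_{10})$, and for $i\in\mathcal I_k$,
\[
L_i:=1+|\log h_i|\lesssim1+\fint_{\Delta_{\rho_k}(P_i)}|\log h|\,d\sigma .
\]
Below, sums run over the indices with $P_i\in\Delta_4$. By \eqref{disc} and Carleson's embedding lemma, $\sum_k\sum_{\mathcal I_k}a_i^2L_i\sigma_i\lesssim\mathcal A$.

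Take $F(m)=|m|\log|m|-|m|+1\ge0$. It vanishes to second order on the unit sphere, and $|\nabla F|+|m||D^2F|\lesssim1+|\log|m||$. Redefine $\lambda^k=\sum_{\mathcal I_k}\phi_i\lambda_F[m_i]$, and let $\zeta\in C_c^\infty(C_2)$ be a cutoff equal to $1$ on $C_1$. For $i\in\mathcal I_0$, \eqref{taylor} gives $|m_i|=1+O(\sqrt{\mathcal A})$. So $|\int\zeta\,d\lambda^0|\lesssim\mathcal A$ by Lemma \ref{mart}. Summing \eqref{breg} over adjacent pairs, we obtain
\[
\int\zeta\,d\lambda^k\lesssim\mathcal A+\sum_{k'<k}\sum_{i\in\mathcal I_{k'}}a_i^2L_i\sigma_i\lesssim\mathcal A .
\]
By Lemma \ref{mart}, the left side differs from $\int\zeta\sum_{\mathcal I_k}\phi_iF(m_i)\,d\omega$ by $O(\sum_{\mathcal I_k}a_iL_i\sigma_i)$. This error tends to zero as $k\to\infty$, by Cauchy--Schwarz and \eqref{disc}.

At $\sigma$-a.e.\ $P$, \eqref{disc} shows that $a_i\to0$ along the indices with $\phi_i(P)\ne0$. Lemma \ref{mart} and Lebesgue differentiation then give $m_i\to\hat n(P)/h(P)$. Since $hF(\hat n/h)=h-1-\log h$, Fatou's lemma yields
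\[
\E(0,1)\le\fint_{\Delta_1}(h-1-\log h)\,d\sigma\lesssim\mathcal A .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{global} and the Corollaries}\label{end}

Let $\eps$ be the constant of Theorem \ref{main} for $\alpha=1/2$.

\begin{proof}[Proof of Theorem \ref{global}]
Lemma \ref{flat}(a) gives $\theta_\infty^2\lesssim\|\mu\|_+$. With Propositions \ref{munu} and \ref{entmu}, this proves the right inequality in \eqref{equiv}.

Suppose that $\theta_\infty<\eps$ and $\log[h]_{A_\infty}\le\eps$. Apply Theorem \ref{main} along a sequence $R\to\infty$ with $\theta(Q,R)\le\eps$. This gives $\|\nu\|_+\lesssim\log[h]_{A_\infty}$. In the remaining cases use Lemma \ref{flat}(b) and Proposition \ref{largeprop}, which give $\|\nu\|_+\lesssim1+\log[h]_{A_\infty}$. The constant $1$ is at most $\eps^{-1}\log[h]_{A_\infty}$ if $\log[h]_{A_\infty}>\eps$, and at most $\eps^{-2}\theta_\infty^2$ if $\theta_\infty\ge\eps$. This proves the left inequality and the last assertion.
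\end{proof}

\begin{proof}[Proof of Corollary \ref{vmo}]
By Lemma \ref{JN}, $\K(P,s)\to0$ as $s\to0$, locally uniformly. If $Q\notin S$, there are arbitrarily small $R$ with $\theta(Q,R)<\eps/4$. Then $\theta(P,R/2)\le\eps$ for all $P\in\Delta_{R/2}(Q)$. By Theorem \ref{main}, $\N(P,r)\to0$ uniformly for these $P$. In particular they are not in $S$, so $S$ is closed.

Fix a compact set. For $Q$ in this set and $r$ small, Lemma \ref{flat}(b) and Proposition \ref{largeprop} give $\nu(\Delta_r(Q)\times(0,r))\lesssim r^{n+1}$. By Chebyshev's inequality there are $P\in\Delta_r(Q)$ and $s\in(cr,r)$ with $\gamma(P,s)$ so small that $\theta(P,s/2)<\eps/4$. Then $\Delta_{s/4}(P)$ misses $S$. Thus $S$ is locally porous in $\pO$, with a uniform constant. A porous subset of an Ahlfors regular set of dimension $n+1$ has dimension at most $n+1-c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
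By Theorem \ref{global}, it suffices to show that $\theta\le\eps/2$ at all points and scales when both $\log[h^\pm]_{A_\infty}$ are small. Take a sequence along which both tend to zero, with $0\in\pO$ and $h^\pm_{0,1}=1$. By Lemmas \ref{green} and \ref{JN}, $\omega^+-\omega^-\to0$ in variation on compact sets, and $u^\pm\lesssim R^{3/2}$ on $C_R$ for $R\ge1$. So a subsequence of $u^+-u^-$ converges locally uniformly to an entire adjoint caloric function with this growth, vanishing at the origin. By interior estimates it has the form $p\cdot X$. We have $p\ne0$, since $u^+(A(0,1))\approx1$. As $u^+-u^-$ vanishes on $\pO$, it follows that $\theta(0,1)\to0$.
\end{proof}

\appendix
\section{The Green Function in Parabolic NTA Domains}\label{app}

We prove Lemma \ref{green} and construct a Green function with pole at infinity. Let $u$ be positive and adjoint caloric in $\Omega\cap\{t<t_0\}$, vanishing continuously on $\pO$, and extended by zero. Let $Q=(X_Q,t_Q)\in\pO$, and consider radii which are small compared with $(t_0-t_Q)^{1/2}$. Write $\bar u(r)=\sup_{C_r(Q)}u$ and $A^\pm(r)=A(Q,r)\pm(0,4r^2)$.

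We use three classical estimates; see \cite[Chapter 3, \S6]{LM95} and \cite[\S3]{HLN04}. The first is Harnack's inequality, which gives $u(Z_2)\le C_\Lambda u(Z_1)$ for points as in Definition \ref{nta}(ii). The others are boundary H\"older continuity and the Carleson estimate, whose proofs use only the exterior cylinders and the Harnack chains:
\begin{equation}\label{classic}
\bar u(s)\lesssim(s/r)^{2\eta}\,\bar u(r)\quad(s\le r),\qquad\bar u(r)\lesssim u(A^-(r)).
\end{equation}

The next argument is that of Fabes and Safonov \cite{FS97}. We claim that, for $R_0=2^kr$ with $k\ge0$,
\begin{equation}\label{back}
\bar u(r)\lesssim\Big(1+\frac r{R_0}\,\frac{\bar u(R_0)}{u(A^+(R_0))}\Big)\,u(A^+(r)).
\end{equation}
By Harnack's inequality there is a structural $q$ with $u(A^+(r))\ge(r/R)^qu(A^+(R))$ for $R=2^jr$. Choose $R\in\{r,2r,\dots,R_0\}$ to maximize $R^{-q-1}\bar u(R)$. Let $\Lambda$ be a large power of $2$. If $\Lambda R>R_0$, then $\bar u(r)\le(\Lambda r/R_0)^{q+1}\bar u(R_0)$, and \eqref{back} follows.

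Otherwise $\bar u(\Lambda R)\le\Lambda^{q+1}\bar u(R)$. Apply the maximum principle to the subsolution $u$ in
\[
\{|X-X_Q|<\Lambda R,\ -R^2<t-t_Q<9R^2\}.
\]
On the top of this cylinder $u\le C_\Lambda u(A^+(R))$, by \eqref{classic} and Harnack's inequality. Seen from $C_R(Q)$, the lateral boundary has adjoint caloric measure at most $Ce^{-c\Lambda}$. Hence
\[
\bar u(R)\le C_\Lambda u(A^+(R))+Ce^{-c\Lambda}\Lambda^{q+1}\bar u(R).
\]
For large structural $\Lambda$ the last term is absorbed. Then $\bar u(r)\le(r/R)^{q+1}\bar u(R)\lesssim u(A^+(r))$, which proves \eqref{back}.

\begin{proof}[Proof of Lemma \ref{green}]
For a pole at infinity, the ratio $\bar u(R_0)/u(A^+(R_0))$ is bounded, by \eqref{classic} and the backward Harnack inequality. Let $R_0\to\infty$ in \eqref{back}. For a finite pole, the ratio is bounded when $Q$ is in a compact set and $R_0$ is in a fixed small dyadic interval, and we take $r$ small. In both cases $\bar u(r)\lesssim u(A^+(r))$ with a structural constant. With Harnack's inequality this gives (a), and then (b) follows from \eqref{classic}.

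Testing $\omega$ against a bump gives the upper bound in (c). For the lower bound, let $\tilde u\ge u$ be the adjoint caloric replacement of $u$ in $C_{8Lr}(Q)$. By Harnack's inequality, $\tilde u\gtrsim U(Q,r)$ on the part $\{t<t_Q-r^2\}$ of the exterior cylinder of $C_{4Lr}(Q)$, where $u=0$. Since $\tilde u-u$ is the Green potential of $\omega$ in $C_{8Lr}(Q)$,
\[
r^{n+2}U(Q,r)\lesssim\int_{C_{8Lr}(Q)}(\tilde u-u)\lesssim r^2\omega(\Delta_{8Lr}(Q)).
\]
Replace $r$ by $r/(8L)$ and use (a).
\end{proof}

Finally, fix $Q_0\in\pO$ and let $u_R$ be the Green function with pole $A(Q_0,R)+(0,4R^2)$. Let $Q\in\Delta_{cR}(Q_0)$ and $R_0\approx cR$. Comparison with the heat kernel gives $\bar u_R(R_0)\lesssim R^{-n}$. Comparison with the Green function of an interior cylinder, followed by Harnack's inequality, gives $u_R(A^+(R_0))\gtrsim R^{-n}$. By \eqref{back}, (a) and (b) hold for $u_R$ at these points and at scales up to a small multiple of $R$. Therefore a subsequence of $u_R/u_R(A(Q_0,1))$ converges locally uniformly as $R\to\infty$, and its limit is a Green function with pole at infinity.

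\end{document}
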